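\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Which solutions of the (3+1)-dimensional Burgers system can the Riccati and Exp-function methods give?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Riccati ansatz of any order, with arbitrary variable coefficients, gives only one real family of solutions of the (3+1)-dimensional Burgers system with nonconstant $u$, the single kink. We then classify the real-analytic solutions in the whole space for which $u$ is a quotient of exponential sums in $y$, with any number of terms and with arbitrary variable coefficients and frequencies. If the frequencies are real, or if the solution grows subexponentially, it is a multi-kink with constant frequencies. For rational functions of $e^{hy}$ it is enough to have regularity over a closed disc of radius $\pi/h$. Explicit solutions show that the growth condition and the radius are sharp.
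\end{abstract}

\section{On solutions generated by the Riccati equation}

Kudryashov and Soukharev \cite{KS} examined ten solutions that Dai and Wang \cite{DW} had proposed for the system
\begin{equation}\label{B}
u_t=2uu_y+2vu_x+2wu_z+u_{xx}+u_{yy}+u_{zz},\qquad u_x=v_y,\qquad u_z=w_y .
\end{equation}
These were built from solutions of the Riccati equation $\varphi'=l_0+\varphi^2$ with the argument $\xi=p(x,z,t)+hy$. It was shown in \cite{KS} that the valid ones reduce to a solution with constant $u$ or to the kink of Li et al.\ \cite{Li},
\begin{equation}\label{Li}
\begin{gathered}
u=r\tanh\theta,\qquad v=\frac{q_t-q_{xx}-q_{zz}}{2q_x}+q_x\tanh\theta,\\
w=q_z\tanh\theta,\qquad \theta=q(x,z,t)+ry .
\end{gathered}
\end{equation}

That argument treats a given list of formulae and leaves open what a larger ansatz could give. Further lists have been produced since, for instance by the generalized Kudryashov and exponential rational function methods \cite{Kumar}. Completeness theorems are known for travelling waves, where the equation is an ordinary one \cite{Eremenko}. We know of none for \eqref{B}, whose solutions contain arbitrary functions of three variables.

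Here we prove such theorems. Theorem~\ref{T1} extends the conclusion of \cite{KS} to the Riccati ansatz of every order. Theorem~\ref{T2} describes the complex poles of regular solutions. It leads to our main results, Theorems~\ref{T3} and~\ref{T4}, which cover arbitrary quotients of exponential sums.

We write $X=(x,z)$ and $\nabla'=(\partial_x,\partial_z)$, while $\nabla$ and $\Delta$ act in $x,y,z$. All solutions are real and real-analytic unless we say otherwise. After a shift in $y$, the domain of a solution is taken to contain $y=0$.

The first lemma is a Cole--Hopf linearization. It is a form of the B\"acklund transformation used by Ying and Lou \cite{YL}, and we do not claim it as new.

\begin{lemma}\label{L1}
For a solution of \eqref{B} put $f=\exp\int_0^y u\,dy$. There are functions $a,b,c$ of $(X,t)$ such that
\begin{gather}
u=f_y/f,\qquad v=a+f_x/f,\qquad w=b+f_z/f,\label{CH}\\
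f_t=\Delta f+2af_x+2bf_z+cf .\label{L}
\end{gather}
Conversely, \eqref{CH} turns any positive solution of \eqref{L}, with any $a,b,c$ independent of $y$, into a solution of \eqref{B}.
\end{lemma}

\begin{proof}
Let $U=\log f$, and let $a,b$ be the values of $v,w$ at $y=0$. The last two equations of \eqref{B} give \eqref{CH}. The first one is the $y$-derivative of
\begin{equation}\label{U}
U_t=\Delta U+U_x^2+U_y^2+U_z^2+2aU_x+2bU_z+c ,
\end{equation}
and \eqref{U} is equivalent to \eqref{L}. These steps are reversible.
\end{proof}

We shall use twice the following computation. A function $A(X,t)e^{k(X,t)y}$ with $A\neq0$ satisfies \eqref{L} if and only if
\begin{gather}
k_x^2+k_z^2=0,\label{k2}\\
k_t=k_{xx}+k_{zz}+2(a+A_x/A)k_x+2(b+A_z/A)k_z,\label{k1}\\
A_t=A_{xx}+A_{zz}+2aA_x+2bA_z+(c+k^2)A .\label{k0}
\end{gather}
These are the coefficients of $y^2$, $y$ and $1$. In particular, if $\im k$ is constant, then \eqref{k2} gives $\nabla'k=0$ and \eqref{k1} shows that $k$ is constant. Moreover, if a finite sum of such functions with distinct $k$ satisfies \eqref{L}, then so does each term, because the functions $y^me^{ky}$ are linearly independent.

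The next lemma is the leading-order step of the Painlev\'e test \cite{WTC}.

\begin{lemma}\label{L2}
Let $u$ continue meromorphically in $y$. Suppose that near some real or complex value of $(X,t)$ we have $u=\sum_{j\ge-m}u_j(y-\psi)^j$, where $\psi$ and $u_j$ are analytic in $(X,t)$, $m\ge1$ and $u_{-m}\ne0$. Then either $m=1$ and $u_{-1}=1$, or
\begin{equation}\label{char}
1+\psi_x^2+\psi_z^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $s=y-\psi$ and $\Gamma=1+\psi_x^2+\psi_z^2$. Continue $U$ and equation \eqref{U} towards the pole. There $U$ is $u_{-1}\log s$ plus a Laurent series. As $s\to0$ along a ray,
\begin{gather*}
U_x^2+U_y^2+U_z^2=(u_{-m}^2\Gamma+o(1))s^{-2m},\qquad
\Delta U=(-mu_{-m}\Gamma+o(1))s^{-m-1},
\end{gather*}
and the other terms of \eqref{U} are $O(s^{-m})$. Hence $\Gamma=0$ if $m\ge2$, and $(u_{-1}-1)\Gamma=0$ if $m=1$.
\end{proof}

Let us turn to the Riccati equation with $l_0\neq0$. Put $\kappa=\sqrt{-l_0}$ and $E=e^{\kappa\xi}$. Its nonconstant solutions satisfy
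\[
\varphi=-\kappa\,\frac{CE^2-1}{CE^2+1},\qquad
\sqrt{l_0+\varphi^2}=\pm\frac{2i\kappa\sqrt C\,E}{CE^2+1},\qquad C\neq0 .
\]
So any polynomial in $\varphi$, $1/\varphi$ and $\sqrt{l_0+\varphi^2}$ with coefficients analytic in $(X,t)$ has the form
\begin{equation}\label{ans}
u=N(E)/Q(E),\qquad Q(0)\ne0,\qquad \deg N\le\deg Q .
\end{equation}
Here the polynomial $Q$ has constant coefficients, and those of $N$ are analytic in $(X,t)$.

\begin{theorem}\label{T1}
Let $p$ be real-analytic, $h\ne0$ real, and $\kappa\neq0$ real or purely imaginary. Suppose that on some box a solution of \eqref{B} has $u$ of the form \eqref{ans}. Then either $u$ is constant, or
\begin{equation}\label{kink}
u=r_0+r\tanh\theta,\qquad v=\alpha_1+q_x\tanh\theta,\qquad w=\alpha_2+q_z\tanh\theta ,
\end{equation}
where $\theta=q+ry$, $r_0$ and $r$ are constants, $q=rp/h+\mathrm{const}$, and the functions $\alpha_1,\alpha_2$ of $(X,t)$ satisfy
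\begin{equation}\label{constr}
q_t-q_{xx}-q_{zz}=2(r_0r+\alpha_1q_x+\alpha_2q_z).
\end{equation}
\end{theorem}

Nothing is assumed about the form of $v$ and $w$. Complex values of $r$ and of the additive constant account for $\tan$ and $\coth$. Solution \eqref{Li} is the case $r_0=\alpha_2=0$.

\begin{proof}
The poles of $u$ lie on surfaces $y=\mathrm{const}-p/h$, where \eqref{char} fails. By Lemma~\ref{L2} and analyticity, at each root of $Q$ the principal part of $u$ either vanishes identically or is that of a simple pole in $y$ with residue $1$. Partial fractions give
\[
u=\beta(X,t)+\partial_y\log P(E),\qquad P(E)=\sum_{j=0}^dc_jE^j,\qquad c_0c_d\ne0,
\]
with constant $c_j$. Thus $f=A_0(X,t)e^{\beta y}P(E)$. For each $j$ with $c_j\ne0$, equations \eqref{k2}--\eqref{k0} hold with $A=A_0e^{j\kappa p}$ and $k=\beta+j\kappa h$.

The limits of $u$ at $E=0$ and $E=\infty$ are $\beta$ and $\beta+d\kappa h$. Since $u$ is real, they are real when $\kappa$ is real and conjugate to each other when $\kappa$ is imaginary. In both cases $\im\beta$ is constant, so $\beta$ is constant.

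After division by $A$, equation \eqref{k0} is quadratic in $j$, with leading coefficient $\kappa^2(p_x^2+p_z^2+h^2)\ne0$. Therefore $P$ has at most two terms. One term gives constant $u$. Two terms give \eqref{kink} with $r=d\kappa h/2$, and substitution of \eqref{kink} in \eqref{B} yields \eqref{constr}.
\end{proof}

The count of terms also works for complex solutions, provided $p_x^2+p_z^2+h^2\not\equiv0$. Then $u$ is still $r_0$ or $r_0+r\tanh\theta$, but $r_0$ may be a nonconstant solution of \eqref{k2}. Thus raising the order of the Riccati ansatz never produces a second kink.

\section{On the poles of regular solutions}

In the Exp-function method with variable coefficients, the denominator of $u$ is not prescribed. Its zeros may then lie on complex characteristic surfaces \eqref{char}, where the Painlev\'e test imposes no restriction \cite{Ward}. This does happen for real solutions, as Section~4 shows. Let us prove that such poles force real singularities.

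Let $D\subset\R^2$ be a domain and $I$ an open interval. We call a solution \emph{regular over} $D$ if it is real-analytic for $X\in D$, $y\in\R$, $t\in I$. ``Null'' and ``almost all'' refer to Lebesgue measure in $(X,t)$. We recall that the zeros of a nontrivial analytic function on a connected open set form a null set.

\begin{theorem}\label{T2}
Consider a solution of \eqref{B} that is regular over $D$.

\textup{(i)} If $D=\R^2$, then $f$ extends holomorphically to $(X,t)\in\mathcal U$, $y\in\C$, where $\mathcal U$ is a complex neighbourhood of $D\times I$.

\textup{(ii)} If $u$ extends meromorphically to such a set $\mathcal U\times\C$, then for almost all $(X,t)\in D\times I$ every pole of $u$ with $|\im y|<\dist(X,\partial D)$ is simple and has residue $1$.

In particular, if $D=\R^2$, then $f$ is entire in $y$ and has only simple zeros for almost all $(X,t)$.
\end{theorem}

Meromorphic continuation in the space variable was established by Domrin \cite{Domrin} for (1+1)-dimensional soliton equations. Polar varieties of particular multidimensional Burgers flows were described in \cite{FM}. The idea of touching a singular set with a noncharacteristic surface, which we use for (ii), goes back to Zerner \cite{Zerner}.

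\begin{proof}[Proof of \textup{(i)}]
Put $V=(v,u,w)$ and $g_n=f^{-1}\partial_y^nf$. Every $\partial_y^nf$ solves \eqref{L}, so
\[
\partial_tg_n=\Delta g_n+2V\cdot\nabla g_n,\qquad g_{n+1}=\partial_yg_n+ug_n,\qquad g_0=1 .
\]
We use the interior gradient estimate for this equation \cite{Lieberman}. If $|V|\le1/\rho$ in a backward cylinder of radius $\rho$ and duration $\rho^2$, then at the centre of its top $|\nabla g_n|\le C_0\rho^{-1}\sup|g_n|$, with an absolute constant $C_0$.

Fix $(X_0,t_0)$, an interval $[t_0-\delta,t_0]\subset I$, and $R\ge1$. Let $M(R)$ be the maximum of $|V|$ over this interval and the ball of radius $R$ about $(X_0,0)$. Put
\[
n_0=\lceil RM(R)+R^2/\delta\rceil,\qquad \nu=\max(n,n_0),\qquad \rho=R/\nu .
\]
Then $\rho M(R)\le1$, $n\rho\le R$ and $n\rho^2\le\delta$. We apply the estimate $n$ times, each time reducing the radius by $\rho$ and the duration by $\rho^2$. As $f=1$ at $y=0$, we get
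\[
|\partial_y^nf(X_0,0,t_0)|\le(C_1\nu/R)^n,\qquad C_1=C_0+1 .
\]
For $|y|\le R/(2eC_1)$ the $n$th term of the Taylor series of $f$ is at most $(\nu/2e)^n/n!$ in modulus. This is at most $2^{-n}$ when $n\ge n_0$. Hence $f$ is entire in $y$ and
\begin{equation}\label{growth}
|f(X_0,y,t_0)|\le e^{n_0}+2\qquad\text{for } y\in\C,\ |y|\le R/(2eC_1).
\end{equation}

It remains to prove joint holomorphy. Write $f=\sum f_n(X,t)y^n$. By real-analyticity, $|f_n|\le C^{n+1}$ on a complex polydisc about $(X_0,t_0)$. On its real part, \eqref{growth} and the Cauchy inequalities give $|f_n|\le C_\varepsilon\varepsilon^n$ for every $\varepsilon>0$. The two-constants theorem, applied in each of the three variables, gives
$|f_n|\le(C_\varepsilon\varepsilon^n)^\gamma C^{(n+1)(1-\gamma)}$
on a smaller polydisc. This polydisc and $\gamma>0$ do not depend on $\varepsilon$, so the series converges there for all $y$.
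\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Shrink $\mathcal U$ so that $a,b,c$ are holomorphic in it and $u$ has no poles at $y=0$. The polar set of $u$ then contains no line parallel to the $y$-axis. Locally it is the zero set of a Weierstrass polynomial in $y$ whose discriminant is not identically zero. Off the zeros of the discriminant it consists of disjoint graphs $y=\psi(X,t)$.

Let $Z$ be the union of those irreducible components on which the generic pole is not a simple pole with residue $1$. By Lemma~\ref{L2} and continuity, every graph in $Z$ satisfies \eqref{char}. For real $X,t$ this means
\begin{equation}\label{eik}
\nabla'\re\psi\cdot\nabla'\im\psi=0,\qquad |\nabla'\im\psi|^2=1+|\nabla'\re\psi|^2 .
\end{equation}
We claim that $|\im y|\ge\dist(X,\partial D)$ at all points of $Z$ with $(X,t)\in D\times I$. Statement (ii) follows from this after we discard the real zeros of countably many discriminants.

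Suppose the claim fails at $(X_0,y_0,t_0)$. By regularity $Z$ has no real points, and we may assume $\eta=\im y_0>0$. Choose $\rho$, $\lambda$, $\tau$ with
\[
\eta<\rho<\dist(X_0,\partial D),\qquad \eta/\rho<\lambda<1,\qquad [t_0-\tau,t_0+\tau]\subset I .
\]
For small $\varepsilon>0$ with $1-2\varepsilon>\lambda$ put $G(y)=-iy+\varepsilon(y-y_0)^2$ and
\[
\Phi=\re G(y)+\lambda\Bigl(\sqrt{\varepsilon^2+|X-X_0|^2}-\varepsilon\Bigr)+(\eta+1)\frac{(t-t_0)^2}{\tau^2}.
\]
Consider $\Phi$ on the closed part of $Z$ where $X,t$ are real, $|X-X_0|\le\rho$, $|t-t_0|\le\tau$ and $0\le\im y\le\eta+1$. It tends to $+\infty$ as $|\re y|\to\infty$, so it attains a minimum $\Phi_*\le\Phi(X_0,y_0,t_0)=\eta$. If $|X-X_0|=\rho$, or $|t-t_0|=\tau$, or $\im y=\eta+1$, then
\[
\Phi\ge\min\{\lambda(\rho-\varepsilon),\,\eta+1\}-\varepsilon(\eta+1)^2>\eta
\]
for small $\varepsilon$. There are no points with $\im y=0$. So the minimum is attained at an interior point $(X_*,y_*,t_*)$.

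This may be a branch point of $Z$. Let $\psi_1,\dots,\psi_m$ be the roots of the Weierstrass polynomial of $Z$ there, and let $d(X,t)\not\equiv0$ be its discriminant. Near $\omega_*=(X_*,t_*)$ the functions
\[
H_j(X,t)=\Phi(X,\psi_j(X,t),t)-\Phi_*
\]
of real $\omega=(X,t)$ are nonnegative. Their sum is real-analytic, since $\sum G(\psi_j)$ is symmetric in the roots, and it vanishes at $\omega_*$. Therefore
\begin{equation}\label{small}
0\le H_j\le C|\omega-\omega_*|^2 .
\end{equation}

Choose a real unit vector $\mathbf e$ at which the lowest homogeneous part of $d$ at $\omega_*$ is nonzero. There is $\mu>0$ such that, for all small $s>0$, $d$ has no zeros in the closed real ball of radius $\mu s$ about $\omega_*+s\mathbf e$. In this ball we can select an analytic root $\psi_1$. We have $|\im G'(\psi_1)|\ge1-2\varepsilon$, so \eqref{eik} gives
\[
|\nabla'\re G(\psi_1)|=|\re G'\,\nabla'\re\psi_1-\im G'\,\nabla'\im\psi_1|\ge1-2\varepsilon .
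\]
Hence $|\nabla'H_1|\ge1-2\varepsilon-\lambda>0$. Follow the gradient line of $H_1$ at fixed $t$ from the centre of the ball for a length $\mu s$. Then $H_1$ increases by at least $(1-2\varepsilon-\lambda)\mu s$. For small $s$ this contradicts \eqref{small}.
\end{proof}

Thus every solution regular over $\R^2$ is meromorphic in $y$ and has only positive residues. In particular, its component $u$ is never a nonconstant elliptic function of $y$.

\section{On solutions given by the Exp-function method}

An \emph{exponential sum} is a finite sum $\sum A_je^{k_jy}$ with $A_j,k_j\in\C$, and the $k_j$ are its frequencies. We call a solution a \emph{multi-kink} if it is given by \eqref{CH} with
\begin{equation}\label{MK}
f=\sum_{j=1}^nA_j(X,t)\,e^{k_jy}>0 ,
\end{equation}
where the $k_j$ are distinct \emph{constants} and each $A_j$ solves the linear equation \eqref{k0} with $k=k_j$. Conjugate pairs of frequencies are allowed. By Lemma~\ref{L1}, every such $f$ gives a solution, and $u$ is a quotient of exponential sums. Let us show that the converse is true.

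\begin{theorem}\label{T3}
Let a solution of \eqref{B} be regular over $\R^2$. Suppose that for each $(X,t)$ in a non-null set $S$ the function $y\mapsto u$ is a quotient of two exponential sums. Assume one of the following.

\textup{(a)} The frequencies of these sums are real.

\textup{(b)} For every $\varepsilon>0$ we have $|u|+|v|+|w|=O(e^{\varepsilon(|x|+|y|+|z|)})$, locally uniformly in $t$.

\noindent Then the solution is a multi-kink on all of $\R^3\times I$.
\end{theorem}

The coefficients, the frequencies and the number of terms may depend on $(X,t)\in S$ in any way. In case (a) there is no condition at infinity.

\begin{theorem}\label{T4}
Let $h>0$, and let a solution of \eqref{B} be regular over a domain $D$ that contains a closed disc of radius $\pi/h$. If $u$ is a quotient of polynomials in $e^{hy}$ with coefficients analytic on $D\times I$, then the solution is a multi-kink with real frequencies.
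\end{theorem}

We first work at a single point $(X,t)$. We need the theorem of Ritt \cite{Ritt}: if a quotient of two exponential sums is entire, then it is an exponential sum.

\begin{lemma}\label{L3}
Let a solution be regular over $D$. Suppose that at some point $(X,t)$ the function $f$ is entire in $y$ with simple zeros, and $u$ is a quotient of exponential sums. Assume that their frequencies are real, or that $D=\R^2$ and \textup{(b)} holds. Then $f$ is an exponential sum at this point, with real frequencies in the first case.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the additive group generated by the frequencies. The sums with frequencies in $\Lambda$ form a ring of Laurent polynomials in finitely many variables, which has unique factorization. Write $u=N/Q$ with $N,Q$ coprime in this ring. If $\Lambda\subset\R$, we work with real coefficients, which is possible because $u$ is real.

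The function $u'+u^2=f''/f$ has at most simple poles, located at the zeros of $f$. These points are poles of $u$, hence zeros of $Q$. Therefore
\[
Q\,(u'+u^2)-N'=\frac{N(N-Q')}{Q}
\]
is entire. By Ritt's theorem it is an exponential sum. Splitting its frequencies into cosets of $\Lambda$, we see that they lie in $\Lambda$. So $Q$ divides $N(N-Q')$ in the ring, and hence divides $N-Q'$. Consequently
\[
u=Q'/Q+W',\qquad f=\mathrm{const}\cdot Qe^{W},
\]
where $W'$ is an exponential sum with frequencies in $\Lambda$. It remains to show that $W'$ is constant.

Let $\Lambda\subset\R$. The coefficients of \eqref{L} do not depend on $y$. So the parabolic Harnack inequality \cite{AS} holds with one constant in all small cylinders lying over a fixed compact neighbourhood of $(X,t)$. Fix a small $\delta>0$. For large real $|y|$, join $(X,y,t)$ to each of the points $(X,0,t\pm\delta)$ by $O(y^2)$ cylinders of radius of order $1/|y|$. This gives $\log f=O(y^2)$. Also $\log|Q|=O(|y|)$ as $y\to\pm\infty$. Hence $W=O(y^2)$ on the real axis, which excludes nonzero real frequencies in $W'$.

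Now let (b) hold. By \eqref{growth}, $\log^+\max_{|y|\le r}|f|=O(e^{\varepsilon r})$ for every $\varepsilon>0$. We use standard inequalities for the Nevanlinna characteristic $T$ \cite{Hayman}:
\[
\max_{|y|\le r}\re W\le3T(2r,e^W)\le3T(2r,f)+3T(2r,Q)+O(1).
\]
The right side is $O(e^{\varepsilon r})$ for every $\varepsilon>0$. By the Borel--Carath\'eodory inequality $W$ has exponential type zero, and so has $W'$. An exponential sum of type zero is constant.
\end{proof}

Next we pass from single points to the whole region.

\begin{lemma}\label{L4}
Let a solution be regular over $D$, and let $f$ be an exponential sum in $y$ for $(X,t)$ in a non-null set. If the frequencies are real on this set, or if $D=\R^2$, then the solution is a multi-kink.
\end{lemma}

\begin{proof}
Choose $n$ such that $f$ has exactly $n$ terms on a non-null subset $S_n$. Put $m_i=\partial_y^if(X,0,t)$. Let $\chi(k;X,t)$ be the determinant with rows $(m_i,\dots,m_{i+n})$, $0\le i<n$, and last row $(1,k,\dots,k^n)$. It is a polynomial in $k$ with real-analytic coefficients. On $S_n$,
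\begin{equation}\label{Hankel}
\chi=\prod_jA_j\,\prod_{i<j}(k_i-k_j)^2\,\prod_j(k-k_j).
\end{equation}
So $\chi(\partial_y;X,t)f=0$ on $S_n$, and by analyticity everywhere.

Let $\Omega_0\supset S_n$ be the dense open set where the leading coefficient and the discriminant of $\chi$ are nonzero. Cover it by countably many balls on which the roots $k_j$ are analytic. On each ball $f=\sum A_je^{k_jy}$, with $A_j\ne0$ by \eqref{Hankel}, and \eqref{k2}--\eqref{k0} hold for each term.

It suffices to show that all the $k_j$ are constant on one ball. Indeed, then $\prod_j(\partial_y-k_j)f=0$ everywhere by analyticity, which gives \eqref{MK}.

If a root is real on a non-null part of a ball, then it is real on the whole ball, and hence constant by \eqref{k2} and \eqref{k1}. This settles the case of real frequencies.

Let $D=\R^2$. At each point of $\Omega_0$ the maximum $\sigma'$ of $\re k_j$ is attained by a real root. Otherwise $fe^{-\sigma'y}$ would be, up to $o(1)$ as $y\to+\infty$, a nonzero real trigonometric sum with mean zero, and $f$ would take negative values. Outside a null set this real root is one of the constant roots just found. Each constant root is a root of $\chi$ for all $(X,t)$, so there are at most $n$ of them. If $\sigma$ is the largest one, then by continuity $\re k_j\le\sigma$ throughout $\Omega_0$.

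By \eqref{k2}, each $k_j$ is holomorphic or antiholomorphic in $x+iz$. Hence the functions
\[
s_m=\sum_{j=1}^n(k_j-\sigma-1)^{-m},\qquad m=1,\dots,n,
\]
are harmonic in $X$ on $\Omega_0$ and bounded by $n$. They are rational in the coefficients of $\chi$.

Fix a value of $t$ that occurs in $\Omega_0$. Then $s_m$ is a quotient of real-analytic functions on $\R^2$. Write it locally in lowest terms. By boundedness, each real zero of the denominator is a zero of the numerator, and coprime germs in two variables have only isolated common zeros. So $s_m$ extends to a bounded harmonic function outside a discrete set. These singularities are removable, and $s_m$ is independent of $X$ by Liouville's theorem. By Newton's identities the same is true of the $k_j$. Finally \eqref{k1} gives $\partial_tk_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T2}, $f$ is entire with simple zeros for almost all $(X,t)\in S$. At these points it is an exponential sum by Lemma~\ref{L3}. Now apply Lemma~\ref{L4}.
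\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The function $u$ extends meromorphically as required in Theorem~\ref{T2}(ii). For $X$ near the centre of the disc we have $\dist(X,\partial D)>\pi/h$. So for almost all such $(X,t)$ the poles with $|\im y|\le\pi/h$ are simple with residue $1$. As $u$ has the period $2\pi i/h$, this holds for all its poles. Hence $f$ is entire with simple zeros. Apply Lemmas~\ref{L3} and~\ref{L4} with real frequencies.
\end{proof}

\section{On solutions that are not multi-kinks}

Let us show that the assumptions above cannot be relaxed.

\medskip\noindent\emph{The growth condition.} For any $\omega>0$ take
\[
u=-\omega e^{\omega x}\sin\omega y,\qquad v=\omega e^{\omega x}\cos\omega y,\qquad w=0 .
\]
Here $u_x=v_y$, $\Delta u=0$ and $uu_y+vu_x=0$, so this is a solution regular over $\R^2$. The component $u$ is an exponential sum, while $f$ is proportional to $\exp(e^{\omega x}\cos\omega y)$, which is not one. Thus in Theorem~\ref{T3}(b) ``every $\varepsilon>0$'' cannot be replaced by any fixed $\varepsilon>0$.

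\medskip\noindent\emph{The radius.} In the strip $D=\{0<x<2\pi\}$ the function
\[
-\frac12\im\frac1{\sinh\frac{y+ix}2}=\frac{\cosh\frac y2\,\sin\frac x2}{\cosh y-\cos x}
\]
is positive and harmonic. Lemma~\ref{L1} with $a=b=c=0$ gives the solution
\[
u=\frac12\tanh\frac y2-\frac{\sinh y}{\cosh y-\cos x},\qquad
v=\frac12\cot\frac x2-\frac{\sin x}{\cosh y-\cos x},\qquad w=0 .
\]
It is regular over $D$ and rational in $e^y$. Its poles $y=\pm ix$ have residue $-1$, so it is not a multi-kink. The strip contains an open disc of radius $\pi$. The scaling $V\mapsto hV(hx,hy,hz,h^2t)$ then shows that the closed disc in Theorem~\ref{T4} cannot be replaced by an open one, for any $h$. For $x<\pi$ these poles satisfy $|\im y|=\dist(X,\partial D)$, so Theorem~\ref{T2}(ii) is sharp as well.

\medskip\noindent\emph{Powers of $y$.} Theorem~\ref{T3} does not cover expressions that also contain powers of $y$, such as the lump--kink solutions of \cite{LW}. For these it is not enough to allow polynomial coefficients in \eqref{MK}. Indeed,
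\[
f=3e^{4t}\cosh2y+\int_0^1e^{sy}\cos sx\,ds=3e^{4t}\cosh2y+\re\frac{e^{y+ix}-1}{y+ix}
\]
is a positive solution of the heat equation for $t>0$. It gives a bounded solution of \eqref{B} that is rational in $y$ and $e^y$, but $f$ is not an exponential polynomial in $y$. We have not classified solutions of this type, nor the singular solutions outside Theorems~\ref{T1} and~\ref{T4}.

\medskip
Thus the conclusion of \cite{KS} holds for the Riccati ansatz of every order. A whole-space solution that is found by an Exp-function ansatz in $y$ and satisfies (a) or (b) is the Cole--Hopf image of a finite sum \eqref{MK}, whose coefficients solve the linear equations \eqref{k0}. To obtain anything else by this method, one must admit real singularities, or else both nonreal frequencies and at least exponential growth.

\end{document}
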